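\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\reeb}{\mathcal{R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Folds, stars and the realization of Reeb epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Marzantowicz and Michalak proved that, under the evident necessary conditions, every epimorphism from the fundamental group of a compact manifold onto the fundamental group of a graph is the Reeb epimorphism of a Morse function. We give a short proof of this theorem, including the assertions on manifolds with boundary, simple Morse functions and prescribed level sets. A folding argument cuts the manifold into one piece for each vertex, and on each piece we construct a Morse function whose Reeb graph is a star. The proof needs no combinatorial modifications of Reeb graphs and treats surfaces together with higher dimensions.
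\end{abstract}

\section{Introduction}

Let $f$ be a Morse function on a compact manifold $W$, constant on each boundary component. Collapsing the components of its level sets to points produces a finite oriented graph $\reeb(f)$, the Reeb graph of $f$ \cite{Reeb}. The quotient map $q\colon W\to\reeb(f)$ induces a surjection $q_\#$ of fundamental groups \cite{KMS}, called the Reeb epimorphism. Which epimorphisms $\varphi\colon\pi_1(W)\to\pi_1(\Gamma)$, with $\Gamma$ an oriented graph, arise in this way? The orientation of $\Gamma$ must be good in the sense of Sharko \cite{Sharko}, the graph must have enough sources and sinks to accommodate $\partial W$, and $\varphi$ must kill the loops in $\partial W$. Marzantowicz and Michalak \cite[Theorem 4.17]{MM} showed that these conditions suffice in every dimension $n\geq2$. We reprove their result as Theorem~\ref{thm:main}. We also reprove its companion on prescribed level sets \cite[Theorem 4.15]{MM} as Theorem~\ref{thm:prescribed}.

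The proof in \cite{MM} first represents $\varphi$ by a non-separating system of connected hypersurfaces, refining work of Jaco \cite{Jaco} and Cornea \cite{Cornea}. This uses two inductions on words and the Hopf property of free groups. For $n\geq3$ it then constructs a function with a special ``initial'' Reeb graph and transforms that graph into the required one. The transformation relies on Michalak's calculus of combinatorial modifications and his reduction to primitive trivalent graphs \cite{MichalakDCG}, together with two additional modifications. Surfaces are handled by a separate realization theorem \cite{MichalakTMNA}.

We build the required graph directly, in two steps. First we cut $W$ along one connected hypersurface for each edge of $\Gamma$, so that the dual graph is $\Gamma$ itself (Theorem~\ref{thm:cut}). Any system with the least number of components does this. Then we show that every connected cobordism between non-empty manifolds carries a Morse function whose Reeb graph is a star (Proposition~\ref{prop:star}). If one end is connected, a self-indexing function without local extrema already has this property. A general cobordism is a union of two such cobordisms, and one rearrangement of critical points merges the centres of their stars. Gluing these functions proves the theorem. Beyond basic algebraic and differential topology, we use only the standard results from Milnor's book \cite{Milnor} stated at the beginning of Section~\ref{sec:reeb}.

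Several of the ideas have earlier sources. The closest is Saeki \cite[\S5]{Saeki}, who cuts a closed manifold along hypersurfaces corresponding to all edges of the graph. For closed manifolds and graphs without loops, the conclusion of Theorem~\ref{thm:cut} is essentially contained in his argument. His functions are constant on the vertex pieces, so they are not Morse. Our proof of Theorem~\ref{thm:cut} combines the connected sum along an arc, used in both \cite{MM} and \cite{Saeki}, with Stallings' folding of graphs \cite{Stallings}. Gluing stars, and producing a star by moving critical points of index $n-1$ and $1$ to a common level, both appear in Michalak \cite[Lemma 4.1, Theorem 4.3]{MichalakTMNA}; see also Kitazawa \cite{Kitazawa}. There the pieces are specially constructed, whereas here they are arbitrary. Lemma~\ref{lem:oneend} is a version of a familiar property of ordered Morse functions, cf.\ \cite[Proposition 3.2, Lemma 3.3]{MichalakDCG} and \cite{GK}. The contribution of this paper is the direct construction of a star on an arbitrary cobordism, and the resulting short route to the general theorem.

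Section~\ref{sec:systems} deals with hypersurfaces, and Section~\ref{sec:reeb} constructs the Morse functions. Section~\ref{sec:final} contains two comments on the method. Statement numbers in \cite{MM, MichalakTMNA, MichalakDCG, Saeki} refer to the arXiv versions.

\section{Systems of hypersurfaces modelled on a graph}\label{sec:systems}

In what follows, $W$ is a compact connected smooth manifold of dimension $n\geq 2$, orientable or not, and $\Gamma$ is a finite connected oriented graph, possibly with loops and multiple edges. The basepoints are a point $x_0\in\Int W$ and a vertex $y_0\in\Gamma$.

\subsection{Labelled systems and their homomorphisms}

A \emph{hypersurface} is a compact properly embedded submanifold $N\subset W$ of codimension one, together with a product neighbourhood $N\times[-1,1]$ missing $x_0$. The neighbourhood determines a negative and a positive side. We allow $N$ to be disconnected or empty.

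\begin{definition}
A \emph{$\Gamma$-system} $\N$ in $W$ consists of the following data.
\begin{itemize}
\item Hypersurfaces $N_e$ with disjoint product neighbourhoods, indexed by the edges of $\Gamma$. The components of $W\setminus\bigcup_e N_e\times(-1,1)$ are called \emph{pieces}.
\item A labelling of the pieces by vertices of $\Gamma$. Pieces meeting $N_e\times\{-1\}$ are labelled by the initial vertex of $e$, pieces meeting $N_e\times\{1\}$ by its terminal vertex, and the piece containing $x_0$ by $y_0$.
\end{itemize}
The system is \emph{exact} if every $N_e$ is non-empty and connected and every vertex labels exactly one piece.
\end{definition}

Let $g_\N\colon W\to\Gamma$ send each piece to its label and project $N_e\times[-1,1]$ onto $e$. We say that $\N$ \emph{induces} the homomorphism $\varphi_\N=(g_\N)_\#$. Its value on a loop transverse to $\N$ is the class of the edge path recording the crossings. Since $n\geq2$, every based loop can be pushed off a given ball in $\Int W\setminus\{x_0\}$. Hence
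\begin{equation}\label{eq:ball}
\text{\emph{changing $\N$ inside a ball in $\Int W\setminus\{x_0\}$ does not change $\varphi_\N$.}}\tag{$*$}
\end{equation}

\subsection{Epimorphisms and exact systems}

\begin{theorem}\label{thm:cut}
Let $\varphi\colon\pi_1(W)\to\pi_1(\Gamma)$ be an epimorphism which kills all loops in some components $Z_1,\dots,Z_m$ of $\partial W$. If $n=2$, assume that these are all the components. Let $z_1,\dots,z_m$ be any vertices of $\Gamma$, not necessarily distinct. Then $\varphi$ is induced by an exact $\Gamma$-system in which each $Z_j$ lies in the piece labelled $z_j$.
\end{theorem}

\begin{proof}
Consider the $\Gamma$-systems which induce $\varphi$, have all $N_e$ non-empty, and have each $Z_j$ inside a piece labelled $z_j$.

\emph{Step 1. Such systems exist.} Since $\Gamma$ is aspherical, $\varphi=g_\#$ for a based map $g\colon W\to\Gamma$, and each $g|_{Z_j}$ is null-homotopic. After a homotopy in a collar we have $g(Z_j)=\{z_j\}$. Make $g$ smooth over the middle of each edge $e$, choose there a regular value of both $g$ and $g|_{\partial W}$, and let $N_e$ be its preimage. Each component of the complement of these values in $\Gamma$ contains exactly one vertex, and this labels the pieces. The resulting system induces $\varphi$.

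If some $N_e$ is empty, then, as $\Gamma$ is connected, we can choose such an edge $e$ with one end labelling a piece. Let $N_e$ be a small sphere in that piece and label its inside by the other end of $e$. By \eqref{eq:ball} the system still induces $\varphi$. Repeat this until no $N_e$ is empty.

Now choose among these systems one, $\N$, whose hypersurfaces have the least total number of components. Let $G$ be its dual graph, with a vertex for each piece and an edge for each component of each $N_e$. The map $g_\N$ factors as
\[
W\longrightarrow G\xrightarrow{\ \lambda\ }\Gamma,
\]
where $\lambda$ takes vertices to vertices and edges to edges. The graph $G$ is connected, and both $\lambda$ and $\lambda_\#$ are surjective. Exactness means that $\lambda$ is an isomorphism, so it remains to prove that $\lambda$ is injective.

\emph{Step 2. The map $\lambda$ is locally injective.} Otherwise two different components $K,K'$ of some $N_e$ touch the same piece with the same side, say the negative one. Join $K$ to $K'$ through this piece by an embedded arc in $\Int W\setminus\{x_0\}$. Replace $K\cup K'$ by their connected sum along a thin tube around the arc, and label the inside of the tube by the terminal vertex of $e$. This gives a $\Gamma$-system, which induces $\varphi$ by \eqref{eq:ball}. The manifolds $K$ and $K'$ are circles or have dimension at least $2$, so their connected sum is connected. This contradicts minimality.

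\emph{Step 3. The map $\lambda$ is injective.} Let $u,u'$ be vertices of $G$ with $\lambda(u)=\lambda(u')$, and let $\sigma$ be an edge path from $u$ to $u'$. Then $\lambda\sigma$ is a loop. Since $\lambda_\#$ is surjective, we can precede $\sigma$ by a loop at $u$ so that $\lambda\sigma$ becomes null-homotopic. Cancel all backtracking in $\sigma$. By Step 2 the path $\lambda\sigma$ then has no backtracking either, so, being null-homotopic in a graph, it has length zero. Thus $u=u'$. Two edges with the same image therefore have the same initial vertex, and they coincide by Step 2.
\end{proof}

For a wedge of $r$ circles we obtain the representation of epimorphisms onto the free group $F_r$ given in \cite[Theorem 2.10]{MM}.

\begin{corollary}\label{cor:rose}
Let $\varphi\colon\pi_1(W)\to F_r$ be an epimorphism. If $n=2$, assume that $\varphi$ kills the loops in $\partial W$. Then $\varphi$ is induced by $r$ disjoint connected hypersurfaces whose union has connected complement. They can be chosen to miss every boundary component whose loops are killed by $\varphi$. \qed
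\end{corollary}

\begin{example}
The assumption for $n=2$ is not made in \cite[Theorem 2.10]{MM}, but it cannot be omitted. Let $W$ be a pair of pants and let $\varphi\colon\pi_1(W)\to\Z$ send the three boundary loops to $1$, $1$ and $-2$. A hypersurface inducing $\varphi$ meets all three boundary circles, so it is neither a single arc nor a circle. This does not affect the realization of Reeb epimorphisms, since these always kill the boundary loops.
\end{example}

\begin{remark}
For closed $W$, Corollary~\ref{cor:rose} also gives the bijection of \cite{MM} between epimorphisms onto $F_r$ and framed cobordism classes of systems as in the corollary. Here a framed cobordism consists of $r$ disjoint framed hypersurfaces in $W\times[0,1]$ missing $\{x_0\}\times[0,1]$. Indeed, such a cobordism defines a based homotopy between the maps $g_\N$ of its ends. Conversely, if $\varphi_\N=\varphi_{\N'}$, then $g_\N$ and $g_{\N'}$ are based homotopic by asphericity. The preimages of the midpoints of the circles under a transverse homotopy form a framed cobordism.
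\end{remark}

\section{Reeb graphs and their epimorphisms}\label{sec:reeb}

A \emph{triad} $(X,X_-,X_+)$ is a compact $n$-manifold with a splitting $\partial X=X_-\sqcup X_+$ into unions of components. A Morse function on it is a smooth map $f\colon X\to[a,b]$ with $f^{-1}(a)=X_-$ and $f^{-1}(b)=X_+$, whose critical points are interior and non-degenerate. It is \emph{simple} if distinct critical points have distinct values. The Reeb graph $\reeb(f)$ is oriented by increasing $f$. We compare graphs up to orientation-preserving homeomorphism, written $\cong$, so vertices of degree $2$ play no role.

An orientation of $\Gamma$ is \emph{good} if $\Gamma$ has an edge, has no directed cycles, and all its sources and sinks have degree $1$. Equivalently, it is induced by a function which is strictly monotone on edges and has local extrema only at vertices of degree $1$. Reeb graphs of Morse functions have good orientations.

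We use three standard facts.
\begin{enumerate}
\item[(M1)] If $X$ is connected and both $X_\pm$ are non-empty, then the triad has a Morse function $f\colon X\to[0,n]$ without critical points of index $0$ or $n$, such that $f(p)=\ind(p)$ at every critical point $p$. This is \cite[Theorem 8.1, index 0]{Milnor}, applied from both ends, followed by \cite[Theorem 4.8]{Milnor}.

\item[(M2)] Suppose that a Morse function on a triad has exactly two critical values, with only points of index $n-1$ at the lower one and only points of index $1$ at the upper one. Then it can be changed, away from the boundary, into a Morse function with a single critical value \cite[4.1, 4.2, 4.4]{Milnor}. (The ascending and descending spheres are finite subsets of an intermediate level of dimension $n-1\geq1$, so they can be made disjoint.)

\item[(M3)] Morse functions on two triads can be glued along common boundary components, provided these are upper for one triad and lower for the other, and the values there agree. By uniqueness of collars, the result is smooth after composing the functions with diffeomorphisms fixing the boundaries; cf.\ \cite[Lemma 3.7]{Milnor}. This changes neither their Reeb graphs nor their critical values.
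\end{enumerate}

\subsection{Stars as Reeb graphs}

For $k,l\geq1$, the \emph{star} $S_{k,l}$ is the tree consisting of a central vertex with $k$ incoming and $l$ outgoing edges. In particular, $S_{1,1}$ is an interval.

\begin{lemma}\label{lem:oneend}
Let $(X,X_-,X_+)$ be a connected triad such that $X_-$ has $k\geq1$ components and $X_+$ has one. If $f$ is as in \textup{(M1)}, then $\reeb(f)\cong S_{k,1}$, with centre at height $1$. If $n\geq3$ and $k\leq2$, there is also a simple Morse function with Reeb graph $S_{k,1}$.
\end{lemma}

\begin{proof}
Let $L_-$ and $L_+$ be the levels just below and just above a critical level of index $i\geq2$. The gradient flow identifies the complement of the ascending spheres in $L_+$ with the complement of the descending spheres in $L_-$. The former spheres have codimension $i\geq2$, and the latter have codimension $n-i\geq1$. So if $L_+$ is connected, then $L_-$ has a dense connected subset and is connected. Going down from $X_+$, we see that all regular levels above $1$ are connected.

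There are no critical points of index $n$, so an ascending arc starts at every point of $\reeb(f)$ of height $c<n$. Short arcs starting at different points of height $c$ are disjoint. Hence $\reeb(f)$ has exactly one point at each height $c\geq1$. Below height $1$ there are no critical points, so this part of $\reeb(f)$ consists of $k$ disjoint arcs. Thus $\reeb(f)\cong S_{k,1}$.

Now let $n\geq3$, and perturb $f$ slightly to a simple function. By the same argument, the levels above the last critical point of index $1$ are connected. Passing upwards through a point of index $1$ removes two discs from the level and joins the holes by a tube. As the level has dimension at least $2$, the one or two components involved become a single component. So every vertex of the Reeb graph except the top one has exactly one outgoing edge, and the graph is a tree with one sink and $k$ sources. For $k\leq2$ such a tree is homeomorphic to $S_{k,1}$.
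\end{proof}

Reversing the sign of the function gives the corresponding statement for connected $X_-$. In that case the centre of the star lies at the level of index $n-1$.

\begin{proposition}\label{prop:star}
Let $(X,X_-,X_+)$ be a connected triad such that $X_-$ and $X_+$ have $k\geq1$ and $l\geq1$ components, respectively. Then it has a Morse function $f$ with $\reeb(f)\cong S_{k,l}$. If $n\geq3$ and $k+l\leq3$, then $f$ can be chosen simple.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:oneend} and its reversed version settle the cases $l=1$ and $k=1$, and hence the last assertion. Let $k,l\geq2$. Write $X_-=A\sqcup A'$ and $X_+=B\sqcup B'$, where $A$ and $B$ are single components. Apply Theorem~\ref{thm:cut} to $X$, the graph with two vertices and one edge, and the trivial homomorphism, labelling $A\sqcup B'$ by one vertex and $A'\sqcup B$ by the other. We obtain a closed connected hypersurface $C$ which divides $X$ into two connected triads
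\[
(V,\;A,\;C\sqcup B')\qquad\text{and}\qquad(U,\;C\sqcup A',\;B).
\]
Each of them has a connected end. So the lemma gives, after rescaling,
\begin{itemize}
\item a function $V\to[-1,0]$ with Reeb graph $S_{1,l}$, centred at its highest critical value $s$, where all critical points have index $n-1$;
\item a function $U\to[0,1]$ with Reeb graph $S_{k,1}$, centred at its lowest critical value $t$, where all critical points have index $1$.
\end{itemize}
Glue them along $C$, and extend the result by the projection over external collars $A'\times[-1,0]$ and $B'\times[0,1]$. Adding collars does not change the triad up to diffeomorphism. We get a Morse function $f$ on $(X,X_-,X_+)$ whose Reeb graph consists of two stars sharing an edge (Figure~\ref{fig:star}).

For small $\varepsilon>0$, the manifold $Y=f^{-1}[s-\varepsilon,t+\varepsilon]$ is connected and has $k$ lower and $l$ upper boundary components. Outside $Y$ the Reeb graph consists of $k+l$ disjoint arcs. The only critical values in $Y$ are $s$ and $t$, so by (M2) we can change $f$ inside $Y$ to have a single critical value there. The Reeb graph of the new function on $Y$ is obtained from the finite set of components of the critical level by attaching $k$ arcs from below and $l$ arcs from above, each by one end. This graph is connected, so the finite set is a single point. Hence $\reeb(f)\cong S_{k,l}$.
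\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[dotted] (-1.4,0.8)--(2.4,0.8) node[right]{$s$};
\draw[dotted] (-1.4,1.6)--(2.4,1.6) node[right]{$t$};
\draw (0,0)--(0,0.8)--(1,1.6)--(1,2.4);
\draw (0,0.8)--(-0.9,2.4);
\draw (0,0.8)--(-0.3,2.4);
\draw (1,1.6)--(1.3,0);
\draw (1,1.6)--(1.9,0);
\fill (0,0.8) circle (1.8pt);
\fill (1,1.6) circle (1.8pt);
\node[below] at (0,0) {$A$};
\node[below] at (1.6,0) {$A'$};
\node[above] at (1,2.4) {$B$};
\node[above] at (-0.6,2.4) {$B'$};
\node at (0.68,1.08) {$C$};
\draw[->] (3.4,1.2)--(4.6,1.2) node[midway,above]{(M2)};
\foreach \x in {5.4,6.2,7.0} {\draw (\x,0)--(6.2,1.2); \draw (\x,2.4)--(6.2,1.2);}
\fill (6.2,1.2) circle (1.8pt);
\node[below] at (6.2,0) {$X_-$};
\node[above] at (6.2,2.4) {$X_+$};
\end{tikzpicture}
\caption{The proof of Proposition~\ref{prop:star} for $k=l=3$.}\label{fig:star}
\end{figure}

\subsection{Hypersurfaces as components of level sets}

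From now on $(W,W_-,W_+)$ is a triad, where $W_\pm$ may be empty, and $\Gamma$ has a good orientation. A \emph{marking} of $\Gamma$ assigns distinct sources $a_j^-$ to the components $W_j^-$ of $W_-$, and distinct sinks $a_j^+$ to the components $W_j^+$ of $W_+$. As in \cite{MM}, the graph is called \emph{admissible} for the triad if a marking exists.

\begin{proposition}\label{prop:glue}
Fix a marking of $\Gamma$, and let $\N$ be an exact $\Gamma$-system in which each $W_j^\pm$ lies in the piece labelled $a_j^\pm$. Then there are a Morse function $f$ on $(W,W_-,W_+)$ and an orientation-preserving homeomorphism $\theta\colon\reeb(f)\to\Gamma$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] Each $N_e$ is a component of a level set and is sent by $\theta q$ to an interior point of $e$. Each $W_j^\pm$ is sent to $a_j^\pm$.
\item[\textup{(2)}] If $y_0$ is not marked, then $\theta q(x_0)=y_0$ and $(\theta q)_\#=\varphi_\N$.
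\item[\textup{(3)}] If $n\geq3$ and all vertices of $\Gamma$ have degree at most $3$, then $f$ is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_v$ be the piece labelled $v$. It is a connected triad. Its lower boundary consists of $N_e\times\{1\}$ for the edges $e$ entering $v$, or of $W_j^-$ if $v=a_j^-$. Its upper boundary is described symmetrically. Both are non-empty unless $v$ is an unmarked source or sink. When they are non-empty, Proposition~\ref{prop:star} gives a Morse function $f_v$ on $X_v$. If $v$ is an unmarked source or sink, remove an open ball from $X_v$ to supply the missing end, apply the proposition, and extend over the ball by $\pm|x|^2+\mathrm{const}$.

In every case $\reeb(f_v)$ can be identified with a small closed star-shaped neighbourhood $T_v$ of $v$ in $\Gamma$, so that each boundary component of $X_v$ coming from $N_e$ goes to an end of $T_v$ lying in $e$. Under the assumptions of (3), we choose all $f_v$ simple.

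As $\Gamma$ has no directed cycles, there is an injective function $h$ from its vertices to $3\Z$ which increases along edges. Rescale $f_v$ to have image $[h(v)-1,h(v)+1]$. For marked $v$, stretch one end of this interval, without moving the critical values, so that all of $W_-$ lies at a common lowest level and all of $W_+$ at a common highest level. For an edge $e$ from $v$ to $w$, map $N_e\times[-1,1]$ onto $[h(v)+1,h(w)-1]$ by an increasing affine function of the second coordinate. By (M3) these functions glue to a Morse function $f$ on $(W,W_-,W_+)$.

Every gluing hypersurface is a whole component of a level set. So $\reeb(f)$ consists of the graphs $T_v$, joined by one arc for each edge of $\Gamma$. This gives $\theta$ and proves (1). The critical values of different $f_v$ lie in disjoint intervals, which proves (3).

If $y_0$ is not marked, then $(\theta q)^{-1}(y_0)$ lies in the interior of $X_{y_0}$. Composing $f_{y_0}$ with a diffeomorphism supported in this connected interior, we arrange that $\theta q(x_0)=y_0$. Let $\kappa\colon\Gamma\to\Gamma$ collapse each $T_v$ to $v$ and stretch the rest of each edge over the whole edge. Then $\kappa$ is homotopic to the identity relative to the vertices, and $\kappa\theta q=g_\N$ for a suitable parametrization of the stretching. This proves (2).
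\end{proof}

\begin{theorem}[{\cite[Theorem 4.15]{MM}}]\label{thm:prescribed}
Let $N_1,\dots,N_r$ be disjoint closed connected two-sided hypersurfaces in $\Int W$ whose union has connected complement. Let $\Gamma$ be a graph with a good orientation and a marking, and let $e_1,\dots,e_r$ be all its edges outside a spanning tree $T$. Then there is a Morse function $f$ on $(W,W_-,W_+)$ with $\reeb(f)\cong\Gamma$, such that each $N_i$ is a component of a level set corresponding to a point of $e_i$, and each $W_j^\pm$ corresponds to $a_j^\pm$. If $n\geq3$ and all vertices of $\Gamma$ have degree at most $3$, then $f$ can be chosen simple.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:cut} to the connected manifold $W\setminus\bigcup_i N_i\times(-1,1)$, the tree $T$ and the trivial homomorphism. Label $W_j^\pm$ by $a_j^\pm$, and label $N_i\times\{-1\}$ and $N_i\times\{1\}$ by the initial and terminal vertex of $e_i$, respectively. Adding $N_{e_i}=N_i$ to the resulting exact $T$-system gives an exact $\Gamma$-system in $W$. Now use Proposition~\ref{prop:glue}.
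\end{proof}

\subsection{The realization theorem}

We take the basepoint $y_0$ to be a vertex of degree at least $2$, subdividing an edge if necessary. Other choices of basepoints reduce to ours by moving them along paths. Let $\langle\!\langle\pi_1(\partial W)\rangle\!\rangle$ denote the normal subgroup of $\pi_1(W)$ generated by the loops in $\partial W$.

\begin{theorem}[{\cite[Theorem 4.17]{MM}}]\label{thm:main}
Let $(W,W_-,W_+)$ be a connected triad of dimension $n\geq2$, and let $\Gamma$ be an admissible finite connected graph with a good orientation. Let $\varphi\colon\pi_1(W)\to\pi_1(\Gamma)$ be an epimorphism which factors through $\pi_1(W)/\langle\!\langle\pi_1(\partial W)\rangle\!\rangle$. Then there are a Morse function $f$ on the triad and an orientation-preserving homeomorphism $\theta\colon\reeb(f)\to\Gamma$ such that $\theta_\#\circ q_\#=\varphi$. If $n\geq3$ and all vertices of $\Gamma$ have degree at most $3$, then $f$ can be chosen simple.
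\end{theorem}

\begin{proof}
Choose a marking. By Theorem~\ref{thm:cut}, $\varphi$ is induced by an exact $\Gamma$-system in which each $W_j^\pm$ lies in the piece labelled $a_j^\pm$. Proposition~\ref{prop:glue} provides $f$ and $\theta$.
\end{proof}

\begin{remark}
Admissibility and the factorization of $\varphi$ are both necessary, because $q$ collapses the components of $W_-$ to distinct sources and those of $W_+$ to distinct sinks. In \cite{MM}, admissibility is stated in Theorem 4.15 and is implicit in Theorem 4.17, which is deduced from it. For closed manifolds both conditions are vacuous.
\end{remark}

\begin{corollary}
Let $M$ be a closed connected manifold of dimension at least $2$, and let $\Gamma$ be a finite connected graph with a good orientation. Every epimorphism $\pi_1(M)\to\pi_1(\Gamma)$ is the Reeb epimorphism of a Morse function $f\colon M\to\R$ with $\reeb(f)\cong\Gamma$. \qed
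\end{corollary}

\section{Final remarks}\label{sec:final}

1. Proposition~\ref{prop:glue} prescribes a level component on every edge of $\Gamma$, and not only on the edges outside a spanning tree. Apart from the condition at the boundary, the hypersurfaces need only have $\Gamma$ as their dual graph. In this sense it is a Morse counterpart, up to vertices of degree $2$, of Saeki's realization of decorated graphs \cite{Saeki}.

\medskip\noindent
2. The exchange of $A'$ and $B'$ in Proposition~\ref{prop:star} is what handles vertices of arbitrary degree. For $n\geq3$, a self-indexing function on $X$ merges the lower boundary components first and splits off the upper ones last, and the critical points in between may prevent these two levels from being brought together. After the exchange, the splitting lies immediately below the merging, and general position is enough to bring them to one level.

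\begin{thebibliography}{99}

\bibitem{Cornea} O. Cornea, \emph{The genus and the fundamental group of high-dimensional manifolds}, Stud. Cerc. Mat. 41 (1989), 169--178.

\bibitem{GK} D. T. Gay and R. Kirby, \emph{Indefinite Morse 2-functions: broken fibrations and generalizations}, Geom. Topol. 19 (2015), 2465--2534.

\bibitem{Jaco} W. Jaco, \emph{Geometric realizations for free quotients}, J. Austral. Math. Soc. 14 (1972), 411--418.

\bibitem{KMS} M. Kaluba, W. Marzantowicz and N. Silva, \emph{On representation of the Reeb graph as a sub-complex of manifold}, Topol. Methods Nonlinear Anal. 45 (2015); arXiv:1405.4579.

\bibitem{Kitazawa} N. Kitazawa, \emph{Realization problems of graphs as Reeb graphs of Morse functions with prescribed preimages}, arXiv:2108.06913.

\bibitem{MM} W. Marzantowicz and \L. P. Michalak, \emph{Relations between Reeb graphs, systems of hypersurfaces and epimorphisms onto free groups}, Fund. Math. 265 (2024), 97--140; arXiv:2002.02388.

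\bibitem{MichalakTMNA} \L. P. Michalak, \emph{Realization of a graph as the Reeb graph of a Morse function on a manifold}, Topol. Methods Nonlinear Anal. 52 (2018), 749--762; arXiv:1805.06727.

\bibitem{MichalakDCG} \L. P. Michalak, \emph{Combinatorial modifications of Reeb graphs and the realization problem}, Discrete Comput. Geom. 65 (2021), 1038--1060; arXiv:1811.08031.

\bibitem{Milnor} J. Milnor, \emph{Lectures on the h-Cobordism Theorem}, Princeton University Press, 1965.

\bibitem{Reeb} G. Reeb, \emph{Sur les points singuliers d'une forme de Pfaff compl\`etement int\'egrable ou d'une fonction num\'erique}, C. R. Acad. Sci. Paris 222 (1946), 847--849.

\bibitem{Saeki} O. Saeki, \emph{Reeb spaces of smooth functions on manifolds}, Int. Math. Res. Not. 2022, no.~11; arXiv:2006.01689.

\bibitem{Sharko} V. V. Sharko, \emph{About Kronrod--Reeb graph of a function on a manifold}, Methods Funct. Anal. Topology 12 (2006), 389--396.

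\bibitem{Stallings} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\end{thebibliography}

\end{document}
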